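\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\title[The failure rate of Gram's law for moving targets]{The failure rate of Gram's law for moving targets of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
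Gram's law for the equation $\zeta(s)=f(s)$ asks for exactly one solution in each shifted Gram interval. Goulden showed that for $f=c(-s)^\kappa$ it eventually holds when $\kappa>\kappa_1=0.5339\ldots$ and fails infinitely often when $0<\kappa<\kappa_1$. We prove that for every $0<\kappa<\kappa_1$ the number of failures up to height $T$ is asymptotic to $\mathcal C(\kappa)T$, with an explicit constant $\mathcal C(\kappa)>0$. From the recently proved quasi-Riemann hypothesis we deduce that the law eventually holds at $\kappa=\kappa_1$.

We also find the order of the proportion of failures for slowly growing targets, with no lower bound on the rate of growth. Write $L_f=\log|f(iT)|=\nu\sqrt{\log\log T}$. The proportion tends to $0$ if and only if $\nu\to\infty$. It is asymptotic to $1/(2\sqrt\pi L_f)$ if and only if $\nu^2-\frac12\log\log\log T\to\infty$. For $f=\log(-s)$ this gives the rate conjectured by Goulden.
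\end{abstract}

\maketitle

\section{Introduction}

A positive proportion of the Gram intervals do not contain exactly one zero of $\zeta$ \cite{Trudgian}. Goulden \cite{Goulden} found that the solutions of $\zeta(s)=f(s)$ are much more evenly spaced when the target $f$ grows. Suppose that $\arg f\to\varphi_0$, and define $\tau_m$ by $\theta(\tau_m)=(m+\frac12)\pi-\frac12\varphi_0$. Let $n_m$ count, with multiplicity, the solutions with $\tau_{m-1}<t\le\tau_m$. We call $m$ a \emph{failure} if $n_m\ne1$, and we put
\[
p_f(T)=\frac{\#\{m:\ T<\tau_m\le2T,\ n_m\ne1\}}{\#\{m:\ T<\tau_m\le2T\}},\qquad L_f(T)=\log|f(iT)|.
\]
Let $\sigma_1=1.0339\ldots$ be the point at which $\mathcal A(x)=\sum_p\arcsin(p^{-x})$ equals $\pi$, and let $\kappa_1=\sigma_1-\frac12$.

For $f=c(-s)^\kappa$, the main theorems of \cite{Goulden} say that the number of failures up to height $T$ is bounded if $\kappa>\kappa_1$, is of order $T$ if $\frac12<\kappa<\kappa_1$, and is unbounded but $o(T\log T)$ if $0<\kappa\le\frac12$. For slowly growing targets with $L_f(T)/\sqrt{\log\log T}\to\infty$ they give infinitely many failures, and no upper bound. Goulden conjectured that there are finitely many failures at $\kappa=\kappa_1$, and that $p_f(T)\sim(2\sqrt\pi\log\log T)^{-1}$ for $f=\log(-s)$ \cite[Conjectures~21 and~38]{Goulden}. He also asked for the order of the failure count when $0<\kappa\le\frac12$. We settle these three questions, and we determine the order of $p_f(T)$ for all his slowly growing targets.

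\subsection{Two sources of failure}
At most heights, $|\zeta|<|f|$ to the right of the critical line. There the solutions lie on a smooth curve, and a failure occurs when $\arg\zeta$, taken on the mirror image of this curve, crosses an odd multiple of $\pi$. These are the \emph{phase slips} of \cite{Goulden}. We count them by Rice's formula.

For very slow targets there is a second source. At heights where $|\zeta|$ is much larger than $|f|$ near the critical line, each zero of $\zeta$ has a solution next to it, so the solutions inherit the irregular spacing of the zeros. These heights have density of order
\[
G(\nu)=\frac{e^{-\nu^2}}{1+\nu},\qquad\text{where}\quad\nu=\frac{L_f(T)}{\sqrt{\log\log T}}.
\]
The two sources lead to four regimes.
\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
target & $p_f(T)$\\
\midrule
$c(-s)^\kappa$, $\kappa\ge\kappa_1$ & $0$ for large $T$\\
$c(-s)^\kappa$, $0<\kappa<\kappa_1$ & $\sim2\pi\,\mathcal C(\kappa)/\log T$\\
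slowly growing, $\nu^2-\frac12\log\log\log T\to\infty$ & $\sim1/(2\sqrt\pi L_f(T))$\\
slowly growing, $\nu^2\le\frac12\log\log\log T+O(1)$ & $\asymp G(\nu)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Main results}
We call $f$ \emph{regular} if it is analytic on $\{t>t_0\}$, satisfies $f(s)\ll|s|^K$ there for some $K\ge0$, and, as $t\to\infty$,
\begin{enumerate}
\item[(R1)] $|f(\sigma+it)|\to\infty$ uniformly for $\sigma\ge-1$;
\item[(R2)] $f'(\sigma+it)\ll|f(\sigma+it)|/t$ uniformly for bounded $\sigma$;
\item[(R3)] a continuous branch of $\arg f(it)$ tends to $\varphi_0$.
\end{enumerate}
The powers $c(-s)^\kappa$ with $c\ne0$ and $\kappa>0$ are regular. A regular target is \emph{slowly growing} if $L_f(t)=o(\log t)$. This is the class defined by (S1)--(S3) in \cite{Goulden}.

\begin{mainthm}[Locking at the threshold; Section~\ref{sec:boundary}]\label{thm:A}
Let $8(\sigma_1-1)=0.2712\ldots<\omega\le1$, and let $f$ be regular with
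\[
L_f(t)\ge\kappa_1\log t-O\bigl((\log t)^{1-\omega}\bigr),\qquad\arg f(it)=\varphi_0+O\bigl((\log t)^{-\omega}\bigr).
\]
Then $n_m=1$ for all large $m$. In particular this holds for $f=c(-s)^{\kappa_1}$, for every $c\ne0$.
\end{mainthm}

Theorem~\ref{thm:A} uses the theorem, from the preprint \cite{OpenAI}, that $\zeta(s)\ne0$ for $\sigma>\frac78$. For $c(-s)^{\kappa_1}$ any zero-free half-plane $\sigma>\Theta$ with $\Theta<2-\sigma_1=0.9660\ldots$ would suffice. The other theorems do not depend on \cite{OpenAI}.

Let the $\XX(p)$ be independent and uniform on the unit circle, extend $\XX$ completely multiplicatively, and put $\log\zeta(s,\XX)=-\sum_p\log(1-\XX(p)p^{-s})$ for $\sigma>\frac12$. At $s=\frac12+\kappa$ the pair $(\Im\log\zeta(s,\XX),\Re\frac{\zeta'}{\zeta}(s,\XX))$ has a Schwartz density $\varrho_\kappa$, as we shall check. Put
\[
\mathcal C(\kappa)=\sum_{j\in\mathbb Z}\int_{\mathbb R}|z|\,\varrho_\kappa\bigl((2j+1)\pi,z\bigr)\,dz .
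\]

\begin{mainthm}[Power-like targets; Section~\ref{sec:slips}]\label{thm:B}
Let $f$ be regular with $L_f(t)/\log t\to\kappa\in(0,\kappa_1)$. Then $0<\mathcal C(\kappa)<\infty$ and
\[
\#\{m:\ \tau_m\le T,\ n_m\ne1\}\sim\mathcal C(\kappa)\,T .
\]
Asymptotically half of the failures have $n_m=0$ and half have $n_m=2$.
\end{mainthm}

So for $c(-s)^\kappa$ Gram's law eventually holds if and only if $\kappa\ge\kappa_1$.

\begin{mainthm}[Slowly growing targets; Section~\ref{sec:slow}]\label{thm:C}
Let $f$ be slowly growing. There are constants $c_1,c_2>0$ such that
\[
\frac{1+o(1)}{2\sqrt\pi\,L_f(T)}+c_1G(\nu)\ \le\ p_f(T)\ \le\ \frac{1+o(1)}{2\sqrt\pi\,L_f(T)}+c_2G(\nu).
\]
Consequently:
\begin{enumerate}
\item[(i)] $p_f(T)\to0$ if and only if $\nu\to\infty$;
\item[(ii)] $p_f(T)\sim1/(2\sqrt\pi L_f(T))$ if and only if $\nu^2-\frac12\log\log\log T\to\infty$;
\item[(iii)] for $f=\log(-s)$ we have $p_f(T)\sim1/(2\sqrt\pi\log\log T)$.
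\end{enumerate}
\end{mainthm}

For example, let $\ell=\log(-s)$ and $f=\exp(a\sqrt{\log\ell\,\log\log\ell})$ with $a>0$. Then $p_f(T)\to0$ for every $a$, but the asymptotic formula in (ii) holds exactly when $a>1/\sqrt2$.

\subsection{Relation to earlier work}
The balance abscissa, the phase-slip counter, the use of Jensen's formula to bound the number of slips, and the prediction by Rice's formula are all due to Goulden \cite{Goulden}. Proposition~\ref{prop:phase} is a local form of his Propositions~9 and~11. His Jensen argument uses compactness in the half-plane $\sigma>1$. We replace this by a small-ball estimate (Lemma~\ref{lem:flat}), which remains valid close to the critical line.

The approximation of $\log\zeta$ by sums over primes is Selberg's \cite{Selberg46}. We split these sums into two ranges as Radziwi\l\l\ and Soundararajan do in \cite{RS}. The law of $\arg\zeta$ on a fixed line is studied in \cite{ABL}, and the Gaussian law of $\zeta'/\zeta$ near the critical line in \cite{Lester}. Vassaux \cite{Vassaux} proved a reflection principle for the horizontal maximum of $\log|\zeta|$, and Lemma~\ref{lem:max} is a corresponding bound for moderate deviations.

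As for the zeros \cite{Trudgian}, the lower bound in Section~\ref{sec:slow} comes from fluctuations of the number of zeros in short intervals. We use smooth counts, whose first moments are Gaussian \cite{HR}. We need these fluctuations on an event of small probability that is determined by the small primes. The idea of weighting statistics of zeros by a short sum over primes appears in \cite{RS2}.

\subsection{Organisation}
Section~\ref{sec:prelim} describes $\zeta$ at typical heights, and Section~\ref{sec:phase} expresses $n_m$ through a phase function. Sections~\ref{sec:boundary}, \ref{sec:slips} and~\ref{sec:slow} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:open} lists what remains open.

\subsection*{Notation}
We write $s=\sigma+it$ and $\zeta(s)=\chi(s)\zeta(1-s)$, and $\theta$ is the Riemann--Siegel function. The letter $p$ denotes a prime, and $\rho=\beta+i\gamma$ a nontrivial zero of $\zeta$. The branch of $\log\zeta$ is continued from the right. We write $\PP_T$ and $\E_T$ for probability and expectation when $t$ is uniform on $[T,2T]$. Constants may depend on $f$.

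In Sections~\ref{sec:prelim}, \ref{sec:slips} and~\ref{sec:slow}, $f$ is regular with $L_f(t)/\log t\to\kappa\in[0,\kappa_1)$, $T$ is large, and
\begin{gather*}
L=\log T,\qquad\lambda=\log\log T,\qquad M=L_f(T)=\nu\sqrt\lambda,\qquad\delta=M/L,\\
q=(M+\lambda)^{1/100},\qquad\eta=q^{10}/L,\qquad h=2(\delta+\eta),\qquad X=T^{1/q^8},\qquad X_0=T^{1/\lambda^{10}}.
\end{gather*}
A quantity is \emph{negligible} if it is $O_A(q^{-A})$ for every $A$, and a set is negligible if its probability is. By (R2),
\begin{equation}\label{eq:fM}
\log|f(\sigma+iv)|=M+O(1)\qquad(\sigma\text{ bounded},\ T/2\le v\le3T).
\end{equation}
All arguments apply along any sequence $T\to\infty$, so we may treat different ranges of $\nu$ separately.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sums over primes and the random model}
A \emph{prime polynomial} of length $Y\ge2$ is a sum $D(t)=\sum_{n\le Y}a_nn^{-it}$ over prime powers, or the real part of such a sum. Its norm is given by $\|D\|^2=\sum_p(\sum_k|a_{p^k}|)^2$, so that $\sum|a_n|\le Y^{1/2}\|D\|$. Under $\PP$ and $\E$, each $n^{-it}$ is replaced by $\XX(n)$; we call this the \emph{model}. For $\mathcal T(t)=\sum_{j,k\le N}c_{jk}(j/k)^{-it}$, which we say has \emph{height} at most $N$, termwise integration gives
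\begin{equation}\label{eq:mean}
\E_T\mathcal T=\E\mathcal T+O\Bigl(\frac NT\sum|c_{jk}|\Bigr).
\end{equation}
With Hoeffding's inequality this gives, if $Y^{3k}\le T$,
\begin{equation}\label{eq:mom}
\E|D|^{2k}+\E_T|D|^{2k}\le(Ck)^k\|D\|^{2k}.
\end{equation}
In particular, if $Y\le X^2$ and $0\le u\le q$, then
\begin{equation}\label{eq:tail}
\PP_T(|D|>u\|D\|)\ll e^{-cu^2}.
\end{equation}
In the model a real $D$ is a sum of independent centred variables $V_p$, one for each prime. Taylor's formula gives
\begin{equation}\label{eq:decay}
|\E e^{iD}|\le\exp\Bigl(-\frac13\sum_{p:\ \sup|V_p|\le1}\E V_p^2\Bigr).
\end{equation}

We also use Cram\'er's theorem in the form due to Feller \cite{Feller}. For a sum of independent, centred, uniformly bounded variables of total variance $S^2\to\infty$, the probability of exceeding $xS$ is asymptotic to the Gaussian tail, uniformly for $0\le x=o(S^{1/3})$. Hence $\Sigma_Y=\sum_{p\le Y}\Re\XX(p)/\sqrt p$ satisfies
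\begin{equation}\label{eq:cramer}
\PP(\Sigma_Y>u\sqrt\lambda)\sim\frac1{\sqrt\pi}\int_u^\infty e^{-x^2}dx\asymp G(u)\qquad(X_0\le Y\le T,\ 0\le u\le\log\lambda).
\end{equation}

Fix a Schwartz probability density $k_0$ whose Fourier transform is supported in $[-1,1]$. For an interval $I$ of length at most $2q$ put $H_I=\mathbf 1_I*q^2k_0(q^2\,\cdot)$. Then $0\le H_I\le1$, and $H_I-\mathbf 1_I$ is negligible at distance at least $1/q$ from the endpoints of $I$. Moreover
\begin{equation}\label{eq:H}
H_I(x)=\int_{-q^2}^{q^2}g_I(r)e^{irx}\,dr,\qquad\int|g_I|\ll q^3 .
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $C_0$ be a large absolute constant.
\begin{enumerate}
\item[(a)] Let $D$ be a real prime polynomial of length $Y$, and let $k\ge C_0(1+\|D\|^2)$ be an integer with $Y^k\le T^{1/20}$. Then $e^{iD}-\sum_{j<k}(iD)^j/j!$ has $L^4$-norm at most $e^{-k}$, under $\PP_T$ and under $\PP$. For two such pairs $(D_1,k_1)$ and $(D_2,k_2)$,
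\[
\E_Te^{i(D_1+D_2)}=\E e^{i(D_1+D_2)}+O(e^{-k_1}+e^{-k_2}+T^{-1/2}).
\]
\item[(b)] If $D$ is real, of length at most $X^2$ and norm $O(q^3)$, then $\E_Te^{iD}=\E e^{iD}+O(e^{-q^7})$.
\item[(c)] Let $D_1,\dots,D_d$ be real, of length at most $X^2$ and norm $O(1)$, with $d\le2q$. For $2/q\le u\le q$ we have $\PP_T(\max|D_j|>u)\le\PP(\max|D_j|>u-2/q)$, up to a negligible error.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The remainder is at most $|D|^k/k!$, so the first claim follows from \eqref{eq:mom}. By H\"older's inequality we may then replace $e^{i(D_1+D_2)}$ by the product of the two Taylor polynomials. This product has height at most $T^{1/10}$, and the sum of the moduli of its coefficients is at most $\prod_jY_j^{k_j/2}e^{\|D_j\|}\le T^{1/5}$. Now apply \eqref{eq:mean}.

(b) Take $D_1=D_2=D/2$ and $k_1=k_2=\lceil q^7\rceil$, and note that $q^7=o(L)$.

(c) Let $I=[-u+1/q,u-1/q]$. By \eqref{eq:H} and (b), the two expectations of $\prod_jH_I(D_j)$ differ by $O((Cq^3)^{2q}e^{-q^7})$. Up to a negligible error, this product lies between the indicators of $\{\max|D_j|\le u-2/q\}$ and $\{\max|D_j|\le u\}$.
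\end{proof}

\subsection{A small-ball estimate}
For $n\le X^2$ put $\Lambda_X(n)=\Lambda(n)\min(1,\log(X^2/n)/\log X)$, and let
\[
P(s)=\sum_{2\le n\le X^2}\frac{\Lambda_X(n)}{n^s\log n}.
\]
On the line $\sigma=\frac12+y$ with $y>0$ we have $\|P\|\ll\sqrt\lambda$ and $\|P'\|\ll1/y$. For $\eta\le y\le1$ let
\[
Q(y,t)=\{x+iv:\ y/100\le x-\tfrac12\le10y,\ |v-t|\le10y\},\qquad U(y,t)=\sup_{Q(y,t)}\bigl(y|P'|+y^2|P''|\bigr).
\]
Cauchy's formula on a slightly larger box, with \eqref{eq:mom}, gives
\begin{equation}\label{eq:U}
\E_TU(y,t)^{2k}\ll_k1 .
\end{equation}
Let $\cB(y,t)\in[1,\infty]$ be the least $B\ge1$ such that $y|P'|\le B$ on $Q(y,t)$, and every vertical segment of length $y/100$ in $Q(y,t)$ contains a point with $y|\Re P'|\ge1/B$.

\begin{lemma}[Flat stretches are rare]\label{lem:flat}
Uniformly for $\eta\le y\le1$ and $1\le B\le q$, we have $\PP_T(\cB(y,t)>B)\ll_AB^{-A}$ for every $A$. For fixed $y$, the same bound holds for all $B\ge1$ in the model, with $\log\zeta(s,\XX)$ in place of $P$.
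\end{lemma}
\begin{proof}
By \eqref{eq:U} we may assume that $U(y,t)\le B$. Suppose that $y|\Re P'|<1/B$ on one of the segments. Moving it by at most $y/B^2$, we obtain one of $O(B^4)$ segments, fixed relative to $t$, on which $y|\Re P'|\le2/B$. On such a segment take $d$ equally spaced points $\frac12+ay+i(t+yu_j)$, where $\frac1{100}\le a\le10$. Let $D_j$ be the value of $y\Re P'$ at the $j$th point. By Esseen's concentration inequality and Lemma~\ref{lem:transfer}(b),
\[
\PP_T\bigl(\max|D_j|\le2/B\bigr)\ll_dB^{-d}\int_{|\mathbf r|\le B}\bigl|\E_Te^{i\sum r_jD_j}\bigr|\,d\mathbf r\ll_dB^{-d}\Bigl(1+\int_{|\mathbf r|\le B}\bigl|\E e^{i\sum r_jD_j}\bigr|\,d\mathbf r\Bigr).
\]
Since $d$ is arbitrary, it suffices to show that the last integral is $O_d(1)$.

Let $|\mathbf r|$ be large, and let $V_p$ be the contribution of $p$ to $\sum r_jD_j$. Then $V_p\ll_d|\mathbf r|p^{-1/4-ay}$. So $|V_p|\le1$ for $p\ge Y$, where $Y^{1/4+ay}=C_d|\mathbf r|$. For $p\le X$,
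\[
\E V_p^2\ge\tfrac12(y\log p)^2p^{-1-2ay}|g(y\log p)|^2,\qquad g(x)=\sum_jr_je^{-iu_jx}.
\]
Put $x_0=\max(1,y\log Y)$. The primes with $x_0\le y\log p\le x_0+1$ lie in $[Y,X]$, because $2/y+\log Y\le2L/q^{10}+O_d(\log q)$. The exponentials in $g$ are linearly independent, so the integral of $|g|^2$ over any interval of length $1$ is $\gg_d|\mathbf r|^2$. Also $g,g'\ll_d|\mathbf r|$. Hence, by the prime number theorem, these primes give
\[
\sum\E V_p^2\gg_de^{-2ax_0}|\mathbf r|^2\gg_d\min(|\mathbf r|^2,Y^{1/2})\gg|\mathbf r|^{1/21}.
\]
Now \eqref{eq:decay} bounds the integral. For $\log\zeta(s,\XX)$ there is no transfer and no cut-off at $X$, so the restriction $B\le q$ is not needed.
\end{proof}

\subsection{Typical heights}
For a zero $\rho$ write $b=b_\rho=L|\beta-\frac12|$, and put
\[
Z(t)=\sum_\rho\frac{e^{b/8}}{1+L^2(t-\gamma)^2}.
\]
By Selberg's density theorem \cite[Thm.~1]{Selberg46}, the number of zeros with $|\gamma|\le3T$ and $b\ge u$ is $\ll TLe^{-u/4}$, uniformly for $u\ge0$. The zeros with $|\gamma|>3T$ contribute $o(1)$ to $Z(t)$ for $t\in[T,2T]$. Hence
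\begin{equation}\label{eq:Z}
\E_TZ\ll1 .
\end{equation}
Call $t\in[T,2T]$ \emph{typical} if $Z(t)\le e^q$, and $\cB(y,t+jy)\le q$ for all $y\in2^{\mathbb Z}\delta\cap[\eta,1]$ and all integers $j$ with $|j|y\le h$. There are $O(q^{100})$ pairs $(y,j)$. So by \eqref{eq:Z} and Lemma~\ref{lem:flat}, the atypical $t$ form a negligible set.

\begin{lemma}\label{lem:typical}
Let $t$ be typical and $|v-t|\le h$.
\begin{enumerate}
\item[(a)] At $x+iv$ with $x\ge\frac12+\eta$ we have $\zeta\ne0$, $P'\ll q/(x-\frac12)$ and
\[
|\log\zeta-P|+(x-\tfrac12)\,|\zeta'/\zeta-P'|\le e^{-q}.
\]
\item[(b)] For $|x-\frac12|\le\eta$ we have $\log|\zeta(x+iv)|\le\log|\zeta(\frac12+\eta+iv)|+O(q^{10})$.
\item[(c)] There are $O(q^{10})$ zeros with $|\gamma-v|\le\eta$, and they have $b\ll q$. If $|x-\frac12|\le\eta$ and $x+iv$ is at distance at least $1/(\lambda L)$ from all zeros, then
\[
\log|\zeta(x+iv)|\ge\log|\zeta(\tfrac12+\eta+iv)|-O(q^{11}).
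\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z(v)\le2(1+L^2h^2)Z(t)\le e^{2q}$. So, with $d=|v-\gamma|$, every zero satisfies
\begin{equation}\label{eq:b}
b\le16q+8\log(1+L^2d^2)\le17q+Ld/2 .
\end{equation}

(a) The bound for $P'$ follows from the definition of typical heights when $x\le2$, and it is trivial when $x>2$. Let $s=x+iv$. By \eqref{eq:b}, $L|s-\rho|\gg1+Ld$ for every zero. Selberg's formula \cite[Thm.~14.20]{Titchmarsh}, which is unconditional, gives
\[
\frac{\zeta'}{\zeta}(s)-P'(s)=\frac1{\log X}\sum_\rho\frac{X^{\rho-s}-X^{2(\rho-s)}}{(s-\rho)^2}+O(X^{1/2-x}).
\]
Since $X^{2|\beta-1/2|}\le e^{b/8}$, the right side is $\ll Lq^8e^{2q}X^{1/2-x}$. We have $(x-\frac12)\log X\ge q^2$, so this bound and its integral over $[x,\infty)$ prove (a).

(b) Let $\xi$ be the completed zeta-function, and put $a=b/L$. Pairing $\rho$ with $1-\bar\rho$ in the Hadamard product gives
\[
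\Bigl|\frac{\xi(\frac12+y+iv)}{\xi(\frac12+\eta+iv)}\Bigr|^4=\prod_\rho\frac{R_\rho(y)}{R_\rho(\eta)},\qquad R_\rho(y)=\bigl((y-a)^2+d^2\bigr)\bigl((y+a)^2+d^2\bigr).
\]
By \eqref{eq:b}, $a^2\le\eta^2/8+d^2/2$. So for $|y|\le\eta$,
\begin{equation}\label{eq:R}
R_\rho(\eta)-R_\rho(y)=(\eta^2-y^2)(\eta^2+y^2+2d^2-2a^2)\ge0 .
\end{equation}
By Stirling's formula, $\log|\xi/\zeta|$ varies by $O(\eta L)=O(q^{10})$ on this segment.

(c) The bound for $a$ also gives $R_\rho'(\eta)/R_\rho(\eta)\gg\eta/(\eta^2+d^2)$. The sum of these logarithmic derivatives is $4\Re\frac{\xi'}{\xi}(\frac12+\eta+iv)$, which is $O(L)$ by (a). Therefore $\sum_\rho\eta^2/(\eta^2+d^2)\ll q^{10}$. With \eqref{eq:b} this proves the first claim. Now let $y=x-\frac12$. If $d\le2\eta$, then $R_\rho(y)/R_\rho(\eta)\gg(\lambda q^{10})^{-4}$. If $d>2\eta$, then $R_\rho(y)/R_\rho(\eta)\ge1-5\eta^2/(2d^2)$ by \eqref{eq:R}. So the logarithm of the product is at least $-O(q^{10}\log q)$.
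\end{proof}

\subsection{The horizontal maximum}
Put $P^*(t)=\sup_{x\ge1/2+\eta}|\Re P(x+it)|$.

\begin{lemma}\label{lem:max}
Suppose that $\nu\ge1$, and fix $a_0>0$. Uniformly for $a_0\le a\le1$, we have $\PP_T(P^*>aM)\ll G(a\nu)$, up to a negligible error.
\end{lemma}
\begin{proof}
For integers $0\le k\le\log(1/\eta)$ put $D_k=\Re P(\frac12+e^{-k}+it)$. There are at most $\lambda$ of these. For typical $t$, Lemma~\ref{lem:typical}(a) gives $P^*\le\max|D_k|+O(q)$, and $q=o(M)$. If $\nu\ge\log\lambda$, then $\log q\ll\nu$. So by \eqref{eq:tail},
\[
\PP_T(\max|D_k|>aM/2)\ll\lambda\exp\bigl(-c\min(\nu,q)^2\bigr),
\]
which is negligible.

Now let $\nu<\log\lambda$, so that $q\asymp\lambda^{1/100}$. Choose at most $2q$ indices such that every $k$ is within $\lambda/q$ of a chosen index $k'$. Mertens' estimates give $\|D_k-D_{k'}\|^2\ll|k-k'|$. By \eqref{eq:tail}, outside a negligible set all these differences are $O(q^{-1/4}\sqrt\lambda)$, and the proper prime powers contribute $O(q)$ to each $D_k$. Apply Lemma~\ref{lem:transfer}(c) to the remaining sums over primes at the chosen indices, divided by $\sqrt\lambda$. Up to a negligible error we get
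\[
\PP_T(P^*>aM)\le\PP\Bigl(\max_k\Bigl|\sum_pw_k(p)\frac{\Re\XX(p)}{\sqrt p}\Bigr|>u\sqrt\lambda\Bigr),\qquad u=a\nu-Cq^{-1/4}.
\]
Here the weights $w_k(p)\in[0,1]$ are non-increasing in $p$ and vanish for $p\ge X^2$. By partial summation the maximum is at most $\max_{Y\le T}|\Sigma_Y|$. By L\'evy's inequality and \eqref{eq:cramer}, the probability is at most $2\PP(|\Sigma_T|>u\sqrt\lambda)\ll G(u)\ll G(a\nu)$.
\end{proof}

\section{The phase along the balance curve}\label{sec:phase}

In this section $f$ is any regular target, and $x_+=K+2$. By \cite[Lemma~2]{Goulden}, $|\zeta|>|f|$ for $\sigma\le1-x_+$ and large $t$. For $w=x+it$ put
\[
F(w)=\log\zeta(w)-\log\chi(w)-\overline{\log f(1-\bar w)},
\]
with $\log\chi(\frac12+it)=-2i\theta(t)$ and with the branch of $\log f$ from (R3). This is analytic in $w$ wherever $\log\zeta$ is. By the functional equation, $e^{F(w)}$ is the complex conjugate of $(\zeta/f)(1-x+it)$. For bounded $x$, Stirling's formula and (R2) give
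\begin{align}
F(w)&=(x-\tfrac12)\log\frac t{2\pi}-L_f(t)+\log\zeta(w)+i\bigl(2\theta(t)+\arg f(it)\bigr)+O(1/t),\label{eq:F}\\
F'(w)&=\log\frac t{2\pi}+\frac{\zeta'}{\zeta}(w)+O(1/t).\label{eq:Fprime}
\end{align}

\begin{proposition}[Phase slips]\label{prop:phase}
Let $J$ be an interval of sufficiently large heights, and let $\frac12<x_-<2$. Suppose that for $t\in J$
\begin{enumerate}
\item[(a)] $|\zeta(\sigma+it)|<|f(\sigma+it)|$ for $\sigma\ge1-x_-$;
\item[(b)] $\zeta(x+it)\ne0$ and $|\frac{\zeta'}{\zeta}(x+it)|\le\frac12\log t$ for $x_-\le x\le x_+$.
\end{enumerate}
Then for each $t\in J$ the function $\Re F(x+it)$ has a unique zero $x_c(t)\in(x_-,x_+)$. The function $\psi(t)=\Im F(x_c(t)+it)-2\theta(t)-\varphi_0$ is smooth, and at $w=x_c(t)+it$,
\begin{equation}\label{eq:psi}
\psi(t)=\arg\zeta(w)+\arg f(it)-\varphi_0+O\Bigl(\frac1t\Bigr),\qquad
\psi'(t)=\Re\frac{\zeta'}{\zeta}(w)+O\Bigl(\frac{|\frac{\zeta'}{\zeta}(w)|^2}{\log t}+\frac1t\Bigr).
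\end{equation}
If $[\tau_{m-1},\tau_m]\subset J$, then
\begin{equation}\label{eq:nm}
n_m=1+\Bigl\lfloor\frac{\psi(\tau_m)+\pi}{2\pi}\Bigr\rfloor-\Bigl\lfloor\frac{\psi(\tau_{m-1})+\pi}{2\pi}\Bigr\rfloor .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:Fprime}, $\Re F'\ge\frac13\log t$. Also $\Re F<0$ at $x_-$ and $\Re F>0$ at $x_+$. So $x_c$ exists, is unique and is smooth, with $x_c'=\Im F'/\Re F'$. Along the curve $x_c(t)+it$ the derivative of $\Im F$ is $|F'|^2/\Re F'>0$. With \eqref{eq:F} and \eqref{eq:Fprime} this gives \eqref{eq:psi}.

The solutions of $\zeta=f$ with $t\in J$ are the mirror images of the points of this curve at which $\Im F\in2\pi\mathbb Z$. They are simple, because $F'\ne0$. Since $\Im F$ increases along the curve and equals $(2m+1)\pi+\psi(\tau_m)$ at height $\tau_m$, we obtain \eqref{eq:nm}.
\end{proof}

\section{Targets at the threshold: the exponent \texorpdfstring{$\kappa_1$}{kappa1}}\label{sec:boundary}

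When $\kappa=\kappa_1$, the abscissa $x_c$ may lie to the left of $\sigma_1$ by $O(1/\log t)$. The next lemma shows that $\arg\zeta$ stays away from $\pm\pi$ by more than this.

\begin{lemma}\label{lem:gap}
Suppose that $\zeta(s)\ne0$ for $\sigma>\Theta$, where $\Theta<1$. Let $\omega'>(\sigma_1-1)/(1-\Theta)$ and $\epsilon=(\log t)^{-\omega'}$. There is $c>0$ such that $|\arg\zeta(x+it)|\le\pi-c\epsilon$ for all large $t$ and all $x\ge\sigma_1-c\epsilon$.
\end{lemma}
\begin{proof}
Choose $B>1/(1-\Theta)$ with $B(\sigma_1-1)<\omega'$, and put $y=(\log t)^B$. Let $0\le g\le1$ be smooth, non-zero and supported in $[1,2]$, with Mellin transform $\tilde g$. Mellin inversion and a contour shift give
\[
\sum_n\Lambda(n)n^{-it}g(n/y)=\tilde g(1-it)y^{1-it}-\sum_\rho\tilde g(\rho-it)y^{\rho-it}+O(\log t)\ll y^\Theta\log t=o(y).
\]
So by the prime number theorem, $\sum_{y\le p\le2y}(1\mp\Im p^{-it})\gg y/\log y$ for both signs. Now
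\[
\pi\mp\arg\zeta(\sigma_1+it)=\sum_p\bigl(\arcsin(p^{-\sigma_1})\pm\arg(1-p^{-\sigma_1-it})\bigr).
\]
Each term is non-negative and equals $p^{-\sigma_1}(1\mp\Im p^{-it})+O(p^{-2\sigma_1})$. Keeping only $y\le p\le2y$, we see that the sum is $\gg y^{1-\sigma_1}/\log y$, so it exceeds $\epsilon$ for large $t$.

Since $\zeta'/\zeta$ is bounded for $\sigma\ge1.01$, there is $c'>0$ with $|\arg\zeta(x+it)|\le\pi-\epsilon/2$ for $|x-\sigma_1|\le c'\epsilon$. For larger $x$ use $|\arg\zeta(x+it)|\le\mathcal A(\sigma_1+c'\epsilon)$ and $\mathcal A'(\sigma_1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\zeta(s)\ll t^{0.52}$ for $\sigma\ge-0.01$, and $\kappa_1>0.53$. With (R1) and (R2), this shows that Proposition~\ref{prop:phase} applies at all large heights with $x_-=1.01$. Since $\log\zeta$ is bounded for $\sigma\ge1.01$, \eqref{eq:F} gives $x_c(t)\ge\sigma_1-O((\log t)^{-\omega})$. By \cite{OpenAI} we may apply Lemma~\ref{lem:gap} with $\Theta=\frac78$ and $8(\sigma_1-1)<\omega'<\omega$. Then by \eqref{eq:psi},
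\[
|\psi(t)|\le\pi-c(\log t)^{-\omega'}+O\bigl((\log t)^{-\omega}\bigr)<\pi
\]
for large $t$, and \eqref{eq:nm} gives $n_m=1$. The target $c(-s)^{\kappa_1}$ satisfies the hypotheses with $\omega=1$.
\end{proof}

\section{Targets below the threshold: counting phase slips}\label{sec:slips}

Throughout this section $\nu\ge1$. Then $M\gg q^{50}$, so $\eta=o(\delta/q)$. Let $\cN(t)$ be the number of failures $m$ with $[\tau_{m-1},\tau_m]\subset[t,t+\delta]$. Let $\cN_0(t)$ and $\cN_2(t)$ count those with $n_m=0$ and $n_m=2$. Trivially $\cN(t)\ll M$. Each $m$ is counted for a set of $t$ of measure $\delta-O(1/L)$, so
\begin{equation}\label{eq:average}
\#\{m:\ T<\tau_m\le2T,\ n_m\ne1\}=(1+o(1))\frac T\delta\,\E_T\cN+O(M),
\end{equation}
and likewise for $\cN_0$ and $\cN_2$.

Call $t$ \emph{good} if it is typical and $P^*(t)\le(1-1/q)M$. The quantity $G((1-1/q)\nu)$ is $O(G(\nu))$ if $\nu^2\le q$, and is negligible otherwise. So by Lemma~\ref{lem:max},
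\begin{equation}\label{eq:bad}
\E_T[\cN;\ t\text{ not good}]\ll MG(\nu)+o(1).
\end{equation}

Let $t$ be good and $|v-t|\le h$. For $x\ge\frac12+\eta$, join $x+it$ to $x+iv$ by two horizontal segments and a vertical segment at abscissa $\max(x,\frac12+\delta)$. Lemma~\ref{lem:typical}(a) then gives $|\log|\zeta(x+iv)||\le P^*(t)+O(q^2)$. With Lemma~\ref{lem:typical}(b), \eqref{eq:fM} and (R1), it follows that
\begin{equation}\label{eq:small}
|\zeta(\sigma+iv)|<|f(\sigma+iv)|\qquad(\sigma\ge\tfrac12-\eta).
\end{equation}
Also $\zeta'/\zeta\ll q/\eta=o(L)$ for $x\ge\frac12+\eta$. So Proposition~\ref{prop:phase} applies with $J=[t-h,t+h]$ and $x_-=\frac12+\eta$. By \eqref{eq:F},
\begin{equation}\label{eq:xc}
\Bigl|(x_c(v)-\tfrac12)\log\frac v{2\pi}-M\Bigr|\le P^*(t)+O(q^2).
\end{equation}
In particular $\delta/(2q)\le x_c(v)-\frac12\le3\delta$.

\subsection{An upper bound in each window}

\begin{lemma}\label{lem:jensen}
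If $t$ is good, then $\cN(t)\ll q^2$. Moreover $\E_T[\cN^2;\ t\text{ good},\ P^*\le M/2]\ll1$.
\end{lemma}
\begin{proof}
Let $t$ be good, $v_0\in[t,t+\delta]$ and $w_0=x_c(v_0)+iv_0$. Choose $y\in2^{\mathbb Z}\delta$ with $y\le\delta$ and $y\le x_c(v_0)-\frac12\le3y$. Then $y\ge\delta/(6q)$, so $yL\gg q^{49}$. Put $j=\lfloor(v_0-t)/y\rfloor$ and $B=\cB(y,t+jy)\le q$. We show that $\psi(v)\in\pi+2\pi\mathbb Z$ for only $O(B)$ values of $v$ with $|v-v_0|\le y/100$.

\emph{Step 1: analytic continuation.} Put $L_0=2\theta'(v_0)$. On the disc $|w-w_0|\le y/2$, \eqref{eq:Fprime} and Lemma~\ref{lem:typical}(a) give
\[
F'=L_0+P'+O(e^{-q}/y)=L_0\bigl(1+O(q^{-48})\bigr).
\]
So for $|z|\le y/4$ the equation $F(w(z))=F(w_0)+iL_0z$ defines an analytic function $w(z)=w_0+iz+O(yq^{-48})$. Since $w'=iL_0/F'(w)$, and $P''\ll q/y^2$ for $|w-w_0|\le y/3$,
\[
w'(z)/i=1-L_0^{-1}\bigl(P'(w_0+iz)+O(q^{-47}/y)\bigr).
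\]
Define the analytic functions
\[
v(z)=\frac{w(z)-\overline{w(\bar z)}}{2i},\qquad\tilde\psi(z)=\Im F(w_0)+L_0z-2\theta(v(z))-\varphi_0 .
\]
For real $z$ we have $\Re F(w(z))=0$, so $\tilde\psi(z)=\psi(v(z))$. Moreover $v(z)$ is increasing, and it covers $|v-v_0|\le y/100$ as $z$ runs over $[-y/50,y/50]$. As $2\theta'(v(z))=L_0+O(1/T)$,
\[
\tilde\psi'(z)=\tfrac12\Bigl(P'(w_0+iz)+\overline{P'(w_0+i\bar z)}\Bigr)+O(q^{-47}/y).
\]

\emph{Step 2: Jensen's formula.} By the definition of $B$, we have $y|\tilde\psi'|\le2B$ for $|z|\le y/4$, and $y|\tilde\psi'(z_*)|\ge1/(2B)$ for some real $z_*$ with $|z_*|\le y/200$. Jensen's formula on $|z-z_*|\le y/5$ shows that $\tilde\psi'$ has $O(\log2B)$ zeros in $[-y/50,y/50]$. On this interval $\tilde\psi$ therefore has $O(\log2B)$ monotone pieces, and its total variation is $O(B)$. So it meets $\pi+2\pi\mathbb Z$ only $O(B)$ times.

\emph{Step 3: covering.} By \eqref{eq:nm}, each failing interval $[\tau_{m-1},\tau_m]$ contains a point where $\psi\in\pi+2\pi\mathbb Z$. We can cover $[t,t+\delta]$ using $O(q)$ points $v_0$, which gives the first claim. If $P^*(t)\le M/2$, then $y\gg\delta$ by \eqref{eq:xc}. So $O(1)$ points suffice, and $\cN(t)\ll\sum\min(q,\cB(y,t+jy))$, summed over a fixed set of $O(1)$ pairs $(y,j)$. Lemma~\ref{lem:flat} gives the second claim.
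\end{proof}

\subsection{Rice's formula}

\begin{proposition}\label{prop:rice}
Suppose that $\nu^2\ge\frac14\log\lambda$. Put $c_\kappa=\kappa\,\mathcal C(\kappa)$ if $\kappa>0$, and $c_0=1/(4\pi^{3/2})$. Then $c_\kappa<\infty$ and
\[
\E_T[\cN;\ t\text{ good}]\to c_\kappa,\qquad\E_T[\cN_j;\ t\text{ good}]\to\tfrac12c_\kappa\quad(j=0,2).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: straightening the curve.} Since $\nu\to\infty$, Lemma~\ref{lem:max} shows that $P^*/M\to0$ in probability. So $t$ is good with probability tending to $1$, and by \eqref{eq:xc}, $\sup_v|x_c(v)-\frac12-\delta|/\delta\to0$ in probability. Put
\[
\Phi_t(u)=\Im P(\tfrac12+\delta+it+i\delta u)\qquad(0\le u\le1).
\]
By \eqref{eq:psi}, Lemma~\ref{lem:typical}(a) and \eqref{eq:U}, the difference $\psi(t+\delta u)-\Phi_t(u)$ tends to $0$ in $C^1[0,1]$, in probability.

\emph{Step 2: the limiting process.} By \eqref{eq:U}, the pair $(\Phi_t(0)\bmod2\pi,\Phi_t')$ is tight in $(\mathbb R/2\pi\mathbb Z)\times C[0,1]$. To identify its limit, let $D=k\Phi_t(0)+\sum r_j\Phi_t'(u_j)$, with $k\in\mathbb Z$ and finitely many $r_j,u_j$ fixed. The terms of $D$ with $n\le X_0$ have norm $O(\sqrt\lambda)$, and the others have norm $O(\sqrt{\log\lambda})$. So Lemma~\ref{lem:transfer}(a), with $k_1=\lfloor\lambda^2\rfloor$ and $k_2=\lfloor q\rfloor$, gives $\E_Te^{iD}=\E e^{iD}+o(1)$.

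If $\kappa>0$, the model sums converge in $L^2$, and the limiting process is
\[
\Phi(u)=\Im\log\zeta(\tfrac12+\kappa+i\kappa u,\XX).
\]

Now let $\kappa=0$, and note that $\delta\log X\to\infty$. If $k\ne0$, then $|V_p|\le1$ and $\E V_p^2\gg1/p$ for $p_0\le p\le e^{c/\delta}$, with suitable constants $p_0$ and $c>0$. So $\E e^{iD}\to0$ by \eqref{eq:decay}. If $k=0$, then $V_p\ll\delta$ uniformly, and Lindeberg's theorem applies. By the prime number theorem the covariance of $\Phi_t'(u)$ and $\Phi_t'(u')$ in the model tends to
\[
\frac12\int_0^\infty xe^{-2x}\cos\bigl(x(u-u')\bigr)\,dx .
\]
So the limit is a $C^1$ process $\Phi$ such that $\Phi'$ is centred stationary Gaussian with variance $\frac18$, and $\Phi(0)$ is uniform on $[0,2\pi)$ and independent of $\Phi'$.

\emph{Step 3: transversality.} Let $\kappa>0$, and consider $r_1\Im\log\zeta+r_2\Re\,\zeta'/\zeta$ at $\frac12+\kappa$ in the model. For large $|\mathbf r|$ and $p\ge|\mathbf r|^{1/(1/4+\kappa)}$ we have $|V_p|\le1$ and $\E V_p^2\gg|\mathbf r|^2p^{-1-2\kappa}$. So by \eqref{eq:decay} the characteristic function is $O(\exp(-|\mathbf r|^c))$. All moments are finite, so its derivatives are bounded, and by interpolation they decay rapidly too. Hence $\varrho_\kappa$ exists and is a Schwartz function, and $\mathcal C(\kappa)<\infty$.

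Thus, for $\kappa\ge0$, the process $\Phi$ has $C^1$ paths and its values have uniformly bounded densities. By Bulinskaya's lemma \cite[Ch.~1]{AW}, for each fixed $a$ there is almost surely no $u$ with $\Phi(u)\in a+2\pi\mathbb Z$ and $\Phi'(u)=0$. Also $\Phi(0),\Phi(1)\notin a+2\pi\mathbb Z$ almost surely. Let $\cK_a$ be the number of $u\in[0,1]$ with $\Phi(u)\in a+2\pi\mathbb Z$. Write $\cK_\pi=\cK^++\cK^-$, according to the sign of $\Phi'(u)$.

\emph{Step 4: convergence of the means.} Fix a path $\Phi$ with these properties at $a=\pi$. Any function close enough to $\Phi$ in $C^1$, up to a constant in $2\pi\mathbb Z$, has the same numbers of upward and downward crossings. These crossings stay away from each other and from the endpoints. The points $(\tau_m-t)/\delta$ have spacing $O(1/M)\to0$. So by \eqref{eq:nm}, each upward crossing gives one $m$ with $n_m=2$, each downward crossing gives one with $n_m=0$, and there are no other failures. By Steps~1 and~2, $(\cN,\cN_2,\cN_0)$ converges in law to $(\cK_\pi,\cK^+,\cK^-)$.

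By Lemma~\ref{lem:jensen}, these variables are uniformly integrable on the event that $t$ is good and $P^*\le M/2$, whose probability tends to $1$. By Lemmas~\ref{lem:jensen} and~\ref{lem:max}, the other good $t$ contribute
\[
\ll q^2e^{-\nu^2/4}+o(1)\ll(\lambda\nu)^{1/50}\lambda^{-1/32}e^{-\nu^2/8}+o(1)=o(1).
\]
So the three means in the proposition converge to $\E\cK_\pi$, $\E\cK^+$ and $\E\cK^-$.

\emph{Step 5: the constant.} The difference $\cK^+-\cK^-$ is the increment of $\lfloor(\Phi+\pi)/2\pi\rfloor$ over $[0,1]$. It has mean $0$, because $\Phi'$ is centred and $\Phi(0)$, $\Phi(1)$ have the same law modulo $2\pi$. So $\E\cK^\pm=\frac12\E\cK_\pi$. For bounded $2\pi$-periodic $g$, the area formula gives
\[
\int_0^{2\pi}g(a)\,\E\cK_a\,da=\E\int_0^1g(\Phi(u))|\Phi'(u)|\,du .
\]
If $\kappa=0$, then $\E\cK_a$ does not depend on $a$, so
\[
\E\cK_\pi=\frac{\E|\Phi'(0)|}{2\pi}=\frac1{2\pi}\sqrt{\frac2\pi}\,\frac1{\sqrt8}=c_0 .
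\]
If $\kappa>0$, stationarity gives $\E\cK_a=\kappa\sum_j\int|z|\varrho_\kappa(a+2\pi j,z)\,dz$ for almost all $a$. The right side is continuous in $a$. On the left, $\cK_a\to\cK_\pi$ almost surely as $a\to\pi$, by Step~3. The Jensen argument of Lemma~\ref{lem:jensen}, applied directly to $\Phi$, bounds $\sup_a\cK_a$ by a multiple of the model variable $\cB(\kappa,0)$. This is integrable by Lemma~\ref{lem:flat}. By dominated convergence the formula holds at $a=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $\delta\to\kappa>0$ and $MG(\nu)\to0$. By \eqref{eq:average}, \eqref{eq:bad} and Proposition~\ref{prop:rice}, there are $(\mathcal C(\kappa)+o(1))T$ failures with $T<\tau_m\le2T$. Each of the types $n_m=0$ and $n_m=2$ accounts for $(\frac12\mathcal C(\kappa)+o(1))T$ of them. Now sum over dyadic ranges.

It remains to show that $\mathcal C(\kappa)>0$. Let $\mathcal E$ be the event $\Im\log\zeta(\frac12+\kappa,\XX)>\pi$. Since $\kappa<\kappa_1$, some finite set of primes has $\sum\arcsin(p^{-1/2-\kappa})>\pi$. These primes contribute more than $\pi$ with positive probability, and the contribution of the others is symmetric. So $\PP(\mathcal E)>0$, and $\PP(\mathcal E)\le\frac12$ by symmetry. If $\mathcal C(\kappa)=0$, then almost surely $\Im\log\zeta(\frac12+\kappa+iv,\XX)\ne\pi$ for all real $v$. Then $\mathcal E$ is invariant, up to a null set, under the flow $\XX(p)\mapsto\XX(p)p^{-iv}$. This flow is ergodic, because the $\log p$ are linearly independent over the rationals, so we have a contradiction.
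\end{proof}

\section{Slowly growing targets: failures caused by the zeros}\label{sec:slow}

In this section $f$ is slowly growing. Let $\mathcal S$ be the set of $m$ such that $T<\tau_m\le2T$ and $|\zeta|>|f|$ at $\frac12+\eta+i\tau_m$.

\begin{proposition}[Excess solutions]\label{prop:excess}
If $\nu^2\le\log\lambda$, then $\sum_{m\in\mathcal S}(n_m-1)^+\gg G(\nu)\,TL$.
\end{proposition}

Until this is proved we assume that $\nu^2\le\log\lambda$, so that $q\asymp\lambda^{1/100}$ and $G(\nu)\gg\lambda^{-2}$. We allow $\nu<1$.

\subsection{A weight on large values}
Put
\[
D_0(t)=\lambda^{-1/2}\Re\sum_{p\le X_0}p^{-1/2-it},\qquad I=[\nu+2/q,\ \nu+2].
\]
In the formula \eqref{eq:H} for $H_I(D_0)$, replace $e^{irD_0}$ by the first $\lceil q^7\rceil$ terms of its Taylor series. Let $\cW$ be the squared modulus of the result. It involves only primes $p\le X_0$, and its height and the sum of the moduli of its coefficients are at most $T^{o(1)}$. By Lemma~\ref{lem:transfer}(a), $\cW-H_I(D_0)^2$ has negligible $L^2$-norm under $\PP_T$ and under $\PP$. In particular $\cW$ is bounded in $L^2$. By \eqref{eq:cramer} and \eqref{eq:mean},
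\[
W_0:=\E\cW\gg G(\nu),\qquad\E_T\cW\sim W_0 .
\]
Let $\QQ$ be the probability measure on $[T,2T]$ with density proportional to $\cW$. The facts above, with the Cauchy--Schwarz inequality for (Q1), give:
\begin{enumerate}
\item[(Q1)] if $\PP_T(E)\ll\lambda^{-6}$, then $\QQ(E)\to0$;
\item[(Q2)] $\QQ(D_0<\nu+1/q)\to0$;
\item[(Q3)] if $\QQ(E)\gg1$, then $\PP_T(E)\gg G(\nu)$.
\end{enumerate}

We need to know that zeros off the critical line do not accumulate at the heights that $\QQ$ selects. Fix a smooth real function $V$ that equals $1$ on $(-\infty,\frac1{100}]$ and $0$ on $[\frac1{50},\infty)$. Put $\cM(s)=\sum_n\mu(n)V(\log n/L)n^{-s}$.

\begin{lemma}[Weighted mollified moment]\label{lem:moll}
Uniformly for $1\le b\le q^2$ and $|v|\le1$,
\[
\int\bigl|(\zeta\cM)(\tfrac12+\tfrac bL+it+iv)-1\bigr|^2\,d\QQ(t)\ll e^{-b/50}+\lambda^{-7}.
\]
\end{lemma}
\begin{proof}
Translating $t$ rotates the coefficients of $\cW$ without changing its law in the model. By the convexity bound, the change in the range of integration costs $O(T^{-1/4})$. So we may take $v=0$. Put $\sigma=\frac12+b/L$ and write $\zeta\cM=\sum a_nn^{-s}$. Then $a_1=1$, and $a_n=0$ for $1<n\le T^{1/100}$.

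\emph{Step 1: the main terms.} From $\zeta(s)=\sum_{n\le T}n^{-s}+O(T^{-1/2})$ and termwise integration we get $\E_T[\cW\zeta\cM]=W_0+O(T^{-1/4})$. Next we use \cite[Lemma~4]{RS}, which goes back to Selberg: for positive integers $j,k\le T$ and $\frac12<\sigma\le1$,
\[
\E_T\Bigl[\Bigl(\frac jk\Bigr)^{it}|\zeta(\sigma+it)|^2\Bigr]=\zeta(2\sigma)\Bigl(\frac{(j,k)^2}{jk}\Bigr)^{\sigma}+\Omega\,\zeta(2-2\sigma)\Bigl(\frac{(j,k)^2}{jk}\Bigr)^{1-\sigma}+O\bigl(T^{-\sigma+\epsilon}\min(j,k)\bigr).
\]
Here $\Omega=\E_T(t/2\pi)^{1-2\sigma}\ll e^{-2b}$. Let $\E^\alpha$ denote expectation when the $\XX(p)$ are independent with the Poisson densities $(1-p^{-2\alpha})|1-\XX(p)p^{-\alpha}|^{-2}$. Then $\E^\alpha\XX(j)\overline{\XX(k)}=((j,k)^2/jk)^\alpha$. Hence
\begin{equation}\label{eq:twist}
\E_T\bigl[\cW|\zeta\cM-1|^2\bigr]=I_{\cW}(\sigma)-W_0+\Omega I_{\cW}(1-\sigma)+O(T^{-1/4}),
\end{equation}
where $I_{\cW}(\alpha)=\zeta(2\alpha)\E^\alpha[\cW|\cM(\sigma,\XX)|^2]$. We write $I_1$ for the same expression with $\cW$ replaced by $1$.

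\emph{Step 2: removing the weight.} Let $\alpha\in\{\sigma,1-\sigma\}$. Write $V(x)=\frac1{2\pi i}\int_{(1)}\tilde V(z)e^{-xz}dz$, where $\tilde V$ decays rapidly on $\Re z=1$. Put $s_j=\sigma+z_j/L$ and $e_p=1-p^{-s_1-\alpha}-p^{-s_2-\alpha}+p^{-s_1-s_2}$. Since $\Re(s_j+\alpha)\ge1+1/L$, all sums converge absolutely, and
\[
I_{\cW}(\alpha)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\tilde V(z_1)\tilde V(z_2)\,\Pi\,\E[\cW\cR]\,dz_1\,dz_2,
\]
where
\[
\Pi=\zeta(2\alpha)\prod_{p\le X_0}(1-p^{-2\alpha})\prod_{p>X_0}e_p,\qquad
\cR=\prod_{p\le X_0}\frac{(1-\XX(p)p^{-s_1})(1-\overline{\XX(p)}p^{-s_2})}{|1-\XX(p)p^{-\alpha}|^2}.
\]
Put $r=b+|z_1|+|z_2|$ and $\Delta_p=\min(1,r\log p/L)$. The factor of $\cR$ at $p$ has the form $(1+Y_1)(1+Y_2)$, where $Y_1,Y_2$ are centred and $O(\Delta_p/\sqrt p)$. So its mean and its mean square are $1+O(\Delta_p^2/p)$. Also $\sum_{p\le X_0}\Delta_p^2/p\ll\min(r^2\lambda^{-20},\log r)$. Therefore the $L^2$-norm of $\cR$ is at most $r^{O(1)}$, and that of $\cR-1$ is $O(r\lambda^{-10})$ when $r\le\lambda$.

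Mertens' estimates give $\Pi\ll\lambda^{40}$, so the range $r>\lambda$ is negligible by the decay of $\tilde V$. For $r\le\lambda$ we have $\E\cR=1+o(1)$, and
\[
\Pi\,\E\cR=\zeta(2\alpha)\prod_pe_p\ll\Bigl|\frac{\zeta(2\alpha)\zeta(s_1+s_2)}{\zeta(s_1+\alpha)\zeta(s_2+\alpha)}\Bigr|\ll r^2 .
\]
Thus in this range $\Pi\ll r^2$ and $\E[\cW\cR]=W_0\E\cR+O(r\lambda^{-10})$. It follows that
\[
I_1(\alpha)\ll b^2,\qquad I_{\cW}(\alpha)=W_0I_1(\alpha)+O(\lambda^{-9}).
\]

\emph{Step 3: conclusion.} We have $I_1(\sigma)=\sum_na_n^2n^{-2\sigma}$, and this is $O(1)$ when $b=1$. Since $a_n=0$ for $1<n\le T^{1/100}$, it follows that $I_1(\sigma)-1\ll e^{-b/50}$. So \eqref{eq:twist} is $O(W_0e^{-b/50}+\lambda^{-9})$. Divide by $\E_T\cW\sim W_0\gg\lambda^{-2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:excess}}

\begin{proof}
For a zero $\rho$ write $u=L(\gamma-t)$ and $b=L|\beta-\frac12|$, and put $u_m=L(\tau_m-t)$. Fix a non-zero even function $\phi\ge0$ such that $\hat\phi(r)=\int\phi(x)e^{-irx}dx$ is smooth and supported in $[-1,1]$. Then $\phi^{(j)}(x+iy)\ll_{j,A}e^{|y|}(1+|x|)^{-A}$. We choose three large constants in the order $C_1$, $B$, $R$. The first depends only on $\phi$ and is specified in Step~4.

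\emph{Step 1: a smooth count of zeros.} The explicit formula \cite[Thm.~5.12]{IK} gives, for $t\in[T,2T]$,
\begin{equation}\label{eq:explicit}
\sum_\rho\Re\,\phi\Bigl(\frac{u+ib}R\Bigr)=\frac{R\hat\phi(0)}{2\pi}+D_1(t)+o(1),\qquad
D_1(t)=-\frac R{\pi L}\Re\sum_n\frac{\Lambda(n)}{n^{1/2+it}}\hat\phi\Bigl(\frac{R\log n}L\Bigr).
\end{equation}
The polynomial $D_1$ has length $T^{1/R}$. The powers of primes $p\le X_0$ contribute a part of norm $O_R(\lambda^{-10})$. In the model the remaining part is independent of $\cW$. By Lindeberg's theorem and Hoeffding's inequality, its moments tend to those of a centred Gaussian of variance $(2\pi^2)^{-1}\int_0^1r\hat\phi(r)^2dr>0$. This variance does not depend on $R$. By \eqref{eq:mean} and $W_0\gg\lambda^{-2}$, the moments of $D_1$ under $\QQ$ of order at most $R/10$ have the same limits.

A Gaussian law is determined by its moments. So there are $c_*>0$ and $k_*$, depending only on $\phi$ and $C_1$, such that convergence of the first $k_*$ moments forces the mass of $(C_1,\infty)$ to be eventually at least $3c_*$. (Otherwise a diagonal sequence would contradict the method of moments.) Taking $R\ge10k_*$, we get $\QQ(D_1>C_1)\ge3c_*$ for large $T$.

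\emph{Step 2: zeros off the line.} Consider the condition
\begin{equation}\label{eq:logregion}
b\le B\log(2+|u|)\quad\text{for every zero with }|u|\le q .
\end{equation}
Suppose that it fails at a typical $t$. We may take the offending zero to the right of the critical line, and it has $b\ll q$ by Lemma~\ref{lem:typical}(c). At this zero $|\zeta\cM-1|=1$. By subharmonicity on a disc of radius $1/L$,
\[
\int_{|y|\le q+1}\int_{\frac B4\log(2+|y|)}^{q^2}\Bigl|(\zeta\cM)\Bigl(\frac12+it+\frac{x+iy}L\Bigr)-1\Bigr|^2dx\,dy\ge\pi .
\]
By Lemma~\ref{lem:moll}, the $\QQ$-mean of the left side is $\ll\int_{\mathbb R}(2+|y|)^{-B/200}dy+o(1)$. Choose $B$ so large that the typical $t$ violating \eqref{eq:logregion} have $\QQ$-measure at most $c_*$.

Let $E$ be the set of typical $t\in[T+1,2T-1]$ that satisfy \eqref{eq:logregion} and
\[
D_1>C_1,\qquad Z(t)\le\lambda^6,\qquad D_0\ge\nu+1/q,\qquad\bigl|\Re P(\tfrac12+\eta+it)-\sqrt\lambda D_0\bigr|\le q .
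\]
The last polynomial has norm $O(\sqrt{\log\lambda})$. So by \eqref{eq:tail}, \eqref{eq:Z}, (Q1) and (Q2) we have $\QQ(E)\ge c_*$. By (Q3), $\PP_T(E)\gg G(\nu)$.

\emph{Step 3: each zero carries a solution.} Let $t\in E$. By Lemma~\ref{lem:typical}(a),
\[
\log|\zeta(\tfrac12+\eta+iv)|\ge M+\sqrt\lambda/q-O(q)\qquad(|v-t|\le\eta),
\]
and $\sqrt\lambda/q\asymp q^{49}$. In particular every $m$ with $|u_m|\le2q$ lies in $\mathcal S$. By Lemma~\ref{lem:typical}(c) and \eqref{eq:fM}, we have $|\zeta|>|f|$ in the square $|x-\frac12|\le\eta$, $|v-t|\le\eta$, outside the open discs of radius $1/(\lambda L)$ about the zeros.

Take a component of the union of these discs that contains a zero with $|u|\le q$. By Lemma~\ref{lem:typical}(c) it lies inside the square and has diameter $O(q^{10}/(\lambda L))=o(1/L)$. By Rouch\'e's theorem it contains as many solutions of $\zeta=f$ as zeros of $\zeta$. So we can assign to each zero with $|u|\le q$, counted with multiplicity, an index $m$ with $u_m=u+O(1)$, using each $m$ at most $n_m$ times.

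\emph{Step 4: comparison.} Let $t\in E$. As $R\ge8$, the zeros with $|u|>q$ contribute $O_{R,A}(Z(t)q^{2-A})=o(1)$ to \eqref{eq:explicit}, for a large $A$. For the other zeros, \eqref{eq:logregion} gives $b\le B\log(2R)+B\log(1+|u|/R)$. So if $R$ is large in terms of $B$, then $b^2/R$ and $e^{b/R}$ are at most $2(1+|u|/R)$. Since $\phi$ is real on the real line, Taylor's formula gives, for the index $m$ assigned to the zero,
\[
\Re\,\phi\Bigl(\frac{u+ib}R\Bigr)=\phi\Bigl(\frac uR\Bigr)+O\Bigl(\frac{b^2e^{b/R}}{R^2(1+|u|/R)^4}\Bigr)\le\phi_m:=\phi\Bigl(\frac{u_m}R\Bigr)+\frac{C}{R(1+|u_m|/R)^2}.
\]
Here $C$ depends only on $\phi$. The $u_m$ have spacing $2\pi+O(1/L)$. Comparison with an integral therefore gives $\sum_{|u_m|\le2q}\phi_m\le R\hat\phi(0)/2\pi+C_\phi$ for large $T$, where $C_\phi$ depends only on $\phi$. Take $C_1=C_\phi+2$. Since $n_m\le1+(n_m-1)^+$, \eqref{eq:explicit} yields
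\[
1\le\sum_{|u_m|\le2q}(n_m-1)^+\phi_m\ll\sum_{m\in\mathcal S}\frac{(n_m-1)^+}{(1+L|\tau_m-t|/R)^2}.
\]
Integrating over $t\in E$ gives $TG(\nu)\ll(R/L)\sum_{m\in\mathcal S}(n_m-1)^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}
All counts below are over $T<\tau_m\le2T$. There are $(1+o(1))TL/2\pi$ such $m$, so $c_0T/\delta$ failures make up a proportion $(1+o(1))/(2\sqrt\pi M)$. Note that $1/M=o(G(\nu))$ if $\nu^2\le\frac14\log\lambda$, and that $G(\nu)=o(1/M)$ if $\nu^2\ge\log\lambda$.

\emph{The upper bound.} It is trivial for $\nu\le1$. If $1\le\nu^2\le\frac14\log\lambda$, then \eqref{eq:average}, \eqref{eq:bad} and Lemma~\ref{lem:jensen} give $p_f(T)\ll q^2/M+G(\nu)$. Here $q^2/M\ll\lambda^{-0.48}\ll G(\nu)$. If $\nu^2\ge\frac14\log\lambda$, the bound follows from \eqref{eq:average}, \eqref{eq:bad} and Proposition~\ref{prop:rice}.

\emph{The lower bound.} For $\nu^2\ge\log\lambda$ it follows from \eqref{eq:average} and Proposition~\ref{prop:rice}. Let $\nu^2\le\log\lambda$. By \cite[Lemma~25 and Thm.~28]{Goulden}, the number of solutions up to height $T$ is $\theta(T)/\pi+O(\log T)$. So $\sum(n_m-1)=O(L)$, that is, $\#\{n_m=0\}=\sum(n_m-1)^++O(L)$. Hence
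\[
\#\{n_m\ne1\}\ge2\,\#\{m\notin\mathcal S:\ n_m=2\}+\sum_{m\in\mathcal S}(n_m-1)^+-O(L).
\]
The sum is $\gg G(\nu)TL$ by Proposition~\ref{prop:excess}. This is enough when $\nu^2\le\frac14\log\lambda$. Otherwise we use \eqref{eq:small}, which shows that no $m$ counted by $\cN_2(t)$ at a good $t$ lies in $\mathcal S$. Averaging as in \eqref{eq:average} and applying Proposition~\ref{prop:rice}, we find that the first term on the right is at least $(c_0+o(1))T/\delta$. This proves the lower bound.

\emph{Consequences.} Since $M\to\infty$, (i) is immediate. The asymptotic formula in (ii) holds if and only if $MG(\nu)\to0$. This forces $\nu\to\infty$, and then $MG(\nu)\sim\sqrt\lambda\,e^{-\nu^2}$, which gives (ii). For $f=\log(-s)$ we have $M\sim\lambda$ and $\nu^2\sim\lambda$, so (iii) follows.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Find an asymptotic formula for $p_f(T)$ when $\nu^2\le\frac12\log\log\log T+O(1)$. Theorem~\ref{thm:C} gives only the order there. We expect the constant to involve the proportion of failures of Gram's law for the zeros of $\zeta$.
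\item How large can $\alpha$ be if Gram's law eventually holds for $f(s)=(-s)^{\kappa_1}\exp(-(\log(-s))^\alpha)$? Theorem~\ref{thm:A} allows every $\alpha<1-8(\sigma_1-1)=0.7287\ldots$.
\end{enumerate}

\end{document}
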